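\documentclass[a4paper,UKenglish]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\ceq}{\coloneqq}
\newcommand{\eso}{\Sigma^1_1}
\newcommand{\fo}{\mathrm{FO}}
\newcommand{\inex}{\fo(\subseteq,\mid)}
\newcommand{\np}{\mathrm{NP}}
\newcommand{\conp}{\mathrm{coNP}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tm}{\operatorname{time}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
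\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{On the Limits of Preservation Theorems for Existential Second-Order Logic and Logics with Team Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which semantical fragments of existential second-order logic $\eso$ can be described syntactically. Hoelzel and Wilke found such a description for closure under arbitrary unions. We prove that van Benthem's Theorem, Lyndon's Theorem and the homomorphism preservation theorem have no counterpart for $\eso$: over arbitrary structures, none of the three fragments is captured by a recursively enumerable set of sentences. For closure properties of a free relation that are given by finitely many pointwise rules we prove a dichotomy. The fragment has an effective syntax if and only if everything derivable by the rules is derivable from a bounded number of premises. Thus closure under a Boolean operation has an effective syntax only if the operation is essentially unary, although on finite structures it always has one. For team semantics it follows that a question of Galliani and Hella has a negative answer when unions are binary: no recursively enumerable family of $\eso$-definable atoms captures the formulae that satisfy $\phi\lor\phi\equiv\phi$.
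\end{abstract}

\section{Introduction}

A preservation theorem replaces an undecidable semantical condition on formulae by a condition on their shape. A first-order sentence is invariant under bisimulation precisely if it is equivalent to a modal formula \cite{Ben76}. It is preserved under surjective homomorphisms precisely if it is equivalent to a positive sentence \cite{Lyn59}, and under all homomorphisms precisely if it is equivalent to an existential positive one (see \cite{Ros08}). For existential second-order logic $\eso$, Hoelzel and Wilke \cite{HW21} proved a theorem of this kind: a formula $\phi(X)$ is closed under arbitrary unions if and only if it is equivalent to a \emph{myopic} formula. Their result holds over all structures, finite and infinite, as does the earlier characterisation of the downwards closed fragment by Kontinen and V\"a\"an\"anen \cite{KV09}.

We investigate how far this programme can be carried. Since we prove that certain characterisations do not exist, we ask very little of a characterisation. Following Gurevich \cite{Gur88}, we only require an \emph{effective syntax}, that is, a recursively enumerable set of formulae which have the property and which express all that can be expressed by formulae with the property. For first-order logic over arbitrary structures, each property studied here has an effective syntax simply by the completeness theorem. For $\eso$ we obtain the following.
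\begin{enumerate}
\item Bisimulation invariance, preservation under surjective homomorphisms and preservation under homomorphisms have no effective syntax. The same is true of every property in an interval that contains these three (Theorem~\ref{thm:sandwich}).
\item For a finite set $\cR$ of pointwise closure rules, the $\cR$-closed formulae $\phi(X)$ have an effective syntax if and only if $\cR$ is \emph{bounded} (Theorem~\ref{thm:dichotomy}). Such rules express closure under subsets, supersets, complements, binary unions, binary intersections and all other Boolean operations, as well as convexity.
\item Among the Boolean operations, exactly the essentially unary ones have an effective syntax (Corollary~\ref{cor:boolean}). On finite structures all of them have one (Theorem~\ref{thm:finite}). So these preservation theorems hold in the finite and fail in general.
\end{enumerate}
None of these results depends on an assumption from complexity theory.

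The fragments of $\eso$ with a free relation are of particular interest for team semantics \cite{Hod97,Vaa07}, where the relation plays the part of the team. Inclusion-exclusion logic has the full strength of $\eso$ \cite{Gal12}, and dependence logic that of its downwards closed fragment \cite{KV09}. Galliani and Hella \cite{GH13} asked for a union closed atom that yields the whole union closed fragment, and Hoelzel and Wilke constructed one. Union closure has a second natural reading, namely closure under unions of two teams. This is the law $\phi\lor\phi\equiv\phi$ (cf.\ \cite{GW22}), and on finite structures the two readings agree. We show that for the second reading not even a recursively enumerable family of atoms suffices (Corollary~\ref{cor:teams}). The infinitary unions in \cite{HW21} are therefore essential.

Apart from \cite{HW21}, the closest earlier work is that of Bodirsky, Feller, Kn\"auer and Rudolph \cite{BFKR21}. They ask which logics have a normal form for their homomorphism closed sentences and give one for full second-order logic. Our first result answers this question for $\eso$ over arbitrary structures. On countable structures, preservation results for $\eso$ in terms of infinitary game sentences go back to Makkai \cite{Mak72}. The idea of refuting an effective syntax by diagonalising against a family of total computable functions is not new; see Stolboushkin and Taitslin \cite{ST99} on finite database queries. Here the total functions are supplied by compactness, and the work lies in building a single $\eso$-formula that diagonalises and still has the closure property.

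We do not settle whether the homomorphism closed fragment has an effective syntax when only finite structures are admitted. A negative answer would separate $\np$ from $\conp$ (Proposition~\ref{prop:restricted}). Preservation under substructures also remains open.

Section~\ref{sec:hom} treats homomorphisms and bisimulations and is independent of the later sections. Section~\ref{sec:rules} introduces closure rules, and Section~\ref{sec:dichotomy} proves the dichotomy. Team semantics is needed only in Section~\ref{sec:teams}.

\section{Preliminaries}

\subsection*{Logic}

Vocabularies are finite and consist of relation symbols and constants. Structures $\fA,\fB$ have non-empty universes $A,B$ of any cardinality, unless we say otherwise. For $\phi(X)\in\eso$ with an $r$-ary free relation symbol $X$ we put $\phi^\fA\ceq\{Y\subseteq A^r : \fA\models\phi(Y)\}$. We identify sets with their characteristic functions.

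By treating quantified relations as part of the vocabulary one sees that $\eso$-sentences are preserved under ultraproducts, that they obey the downward L\"owenheim--Skolem Theorem, and that the unsatisfiable ones form a recursively enumerable (r.e.) set. Whether a given finite structure satisfies a given $\eso$-sentence is decidable. We use Fagin's Theorem \cite{Fag74} in its effective form: from a nondeterministic machine with a polynomial clock that accepts an isomorphism closed class of finite structures, one can compute a $\eso$-sentence with these finite models. We also need the following.

\begin{thm}[Kleene \cite{Kle52}, Craig and Vaught \cite{CV58}]\label{thm:cv}
Let $\Gamma$ be an r.e.\ set of first-order sentences in a finite vocabulary such that all models of $\Gamma$ are infinite. Then some $\eso$-sentence has exactly the same models as $\Gamma$.
\end{thm}

\subsection*{Effective Syntax}

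\begin{defi}
An \emph{effective syntax} for a property of $\eso$-formulae over a vocabulary $\tau$ is an r.e.\ set $S$ of such formulae for which
\begin{enumerate}
\item every member of $S$ has the property, and
\item every $\eso$-formula over $\tau$ with the property is equivalent to a member of $S$.
\end{enumerate}
We speak of an effective syntax \emph{on finite} (or \emph{on infinite}) \emph{structures} if both the property and equivalence are restricted to these structures.
\end{defi}

\noindent
No computable translation into $S$ is required. The myopic formulae $\forall\bar x(X\bar x\to\exists\bar R\,\phi')$, where $\phi'$ is first-order and positive in $X$, are an effective syntax for closure under arbitrary unions \cite{HW21}. More generally, a logic yields an effective syntax for the fragment it captures as soon as its formulae form an r.e.\ set and can be translated computably into $\eso$.

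\subsection*{Team Semantics}

A team is a set of assignments with a common domain. We use the lax semantics, as in \cite{Gal12,HW21}. In particular, a team satisfies $\phi\lor\psi$ if it is the union of a team satisfying $\phi$ and a team satisfying $\psi$. We identify a team with domain $\{x\}$ with the set of its values. Formulae of inclusion-exclusion logic $\inex$ and of dependence logic hold in the empty team and translate computably into $\eso$, and those of dependence logic are downwards closed. Conversely, every $\eso$-formula $\phi(X)$ agrees on non-empty teams with a formula of $\inex$ \cite{Gal12}, and with a formula of dependence logic if it is downwards closed \cite{KV09}.

\section{Homomorphisms and Bisimulations}\label{sec:hom}

In this section the vocabulary is $\sigma=\{E,F,P,c\}$, where $E$ and $F$ are binary, $P$ is unary and $c$ is a constant.

\begin{defi}
A \emph{simulation} from $\fA$ to $\fB$ is a relation $Z\subseteq A\times B$ that contains $(c^\fA,c^\fB)$ and satisfies the following for all $(a,b)\in Z$. If $a\in P^\fA$ then $b\in P^\fB$, and for $R\in\{E,F\}$ every $R$-successor of $a$ is related by $Z$ to some $R$-successor of $b$. If $Z^{-1}$ is a simulation too, then $Z$ is a \emph{bisimulation}. We write $\fA\Rrightarrow\fB$ if $\fA$ and $\fB$ are bisimilar and there is also a surjective homomorphism from $\fA$ to $\fB$.
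\end{defi}

\noindent
Homomorphisms and bisimulations are simulations. So each of the three classical properties follows from preservation under simulations and implies preservation under $\Rrightarrow$. We rule out an effective syntax for everything in between.

\begin{thm}\label{thm:sandwich}
Let $S$ be an r.e.\ set of $\eso$-sentences over $\sigma$, each preserved under $\Rrightarrow$. Then some $\eso$-sentence is preserved under simulations and is not equivalent to any member of $S$, not even on finite structures.
\end{thm}

\noindent
We first provide a large supply of sentences preserved under simulations. Let $M$ be a deterministic Turing machine with a one-way infinite tape that halts on every input $1^n$, after $\tm_M(n)$ steps. Let $\cK_M$ be the class of all $\sigma$-structures in which
\begin{enumerate}
\item[(i)] there is an infinite $F$-walk from $c$, or
\item[(ii)] for some $n$ and some $t\leq\tm_M(n)$ there are an $F$-walk of length $n$ from $c$ and an $E$-walk of length $t$ from $c$ to an element of $P$.
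\end{enumerate}
Simulations transfer such walks, so $\cK_M$ is closed under simulations.

\begin{lem}\label{lem:KM}
The class $\cK_M$ is definable by a $\eso$-sentence.
\end{lem}

\begin{proof}
Condition (i) is expressed by $\phi_1\ceq\exists U(Uc\land\forall x(Ux\to\exists y(Fxy\land Uy)))$. Let $\phi_2$ assert that there are a linear order with a least element $0$ in which every non-maximal element $x$ has a successor $x+1$, elements $\nu$ and $\mu$, unary functions $f$ and $g$, and a colouring of $A\times A$ by the finitely many possible entries of a space-time diagram of $M$, such that the following holds.
\begin{itemize}
\item We have $f(0)=g(0)=c$ and $Pg(\mu)$. Moreover, $F(f(x),f(x+1))$ for $x<\nu$, and $E(g(x),g(x+1))$ for $x<\mu$.
\item Row $0$ has the symbol $1$ in the cells below $\nu$, blanks elsewhere, and the head in its initial state on cell $0$.
\item For $x<\mu$, row $x$ contains no halting state, and each entry of row $x+1$ arises from the three adjacent entries of row $x$ by the local rule of $M$. A missing neighbour counts as a blank.
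\end{itemize}
We claim that $\phi_1\lor\phi_2$ defines $\cK_M$.

Let $\fA\in\cK_M$ violate (i), and take $n,t$ as in (ii). The $F$-walk repeats no element, so $n<|A|$. After shortening the $E$-walk we also have $t<|A|$. Choose a well-order of $A$, and let $\nu$ and $\mu$ be its elements number $n$ and $t$. The two walks and the first $t$ steps of $M$ on $1^n$ witness $\phi_2$.

Now let $\fA\models\phi_2$. Call an element \emph{standard} if it is reached from $0$ by finitely many successor steps. If $\nu$ is not standard, then there are infinitely many standard elements, all below $\nu$, and $f$ yields (i). Suppose that $\nu$ is the standard element number $n$. By induction on the rows, the entries in standard cells of standard rows up to $\mu$ are those of the computation of $M$ on $1^n$. Indeed, neighbours of standard cells are standard, and if $A$ is finite then the head and the input stay within the available cells. Row $\tm_M(n)$ of this computation has a halting state in a cell with number at most $\tm_M(n)$. Hence $\mu$ is standard and its number is at most $\tm_M(n)$. This gives (ii).
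\end{proof}

The sentences in $S$ will be tested on two kinds of finite structures. In both, $F$ is a path $c\to q_1\to\dots\to q_n$.
\begin{itemize}
\item For $t\geq1$, the structure $\fA_{n,t}$ has further elements $a_1,\dots,a_t$. Here $E$ is the path $c\to a_1\to\dots\to a_t$ and $P=\{a_t\}$.
\item The structure $\fB_n$ has further elements $\ell,d,p$. Here $E=\{(c,\ell),(\ell,\ell),(d,d),(d,p)\}$ and $P=\{p\}$.
\end{itemize}

\begin{lem}\label{lem:limit}
Let $\psi\in\eso$ be preserved under $\Rrightarrow$. If $\fB_n\nvDash\psi$, then $\fA_{n,t}\nvDash\psi$ for some $t$.
\end{lem}

\begin{proof}
Suppose that all $\fA_{n,t}$ satisfy $\psi$. Then so does their ultraproduct $\fA^*$ by a non-principal ultrafilter on the indices $t$. By \L o\'s's Theorem, $F$ is again the path $c\to q_1\to\dots\to q_n$. On the elements other than $q_1,\dots,q_n$, the relation $E$ is the successor relation of an infinite discrete linear order. Its first element is $c$ and its last element is the only element of $P$.

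Define $h\colon A^*\to B_n$ as follows. It fixes $c,q_1,\dots,q_n$, sends the other elements that are $E$-reachable from $c$ to $\ell$, sends the last element to $p$, and sends all remaining elements to $d$. This is a surjective homomorphism, and its restriction to the elements reachable from $c$ is a bisimulation. Thus $\fA^*\Rrightarrow\fB_n$, and so $\fB_n\models\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sandwich}]
We may assume that $S$ is non-empty, with a computable enumeration $\psi_0,\psi_1,\dots$. Let $M$ act as follows on input $1^n$. It decides whether $\fB_n\models\psi_n$, and halts if so. Otherwise it searches for a $t$ with $\fA_{n,t}\nvDash\psi_n$, makes at least $t$ further steps and halts. By Lemma~\ref{lem:limit} the machine halts on all inputs, so Lemma~\ref{lem:KM} provides a sentence $\phi$ defining $\cK_M$.

In $\fB_n$ there is no infinite $F$-walk and $P$ is not reachable from $c$. Hence $\fB_n\nvDash\phi$, and in the first case $\phi$ differs from $\psi_n$ on $\fB_n$. In the second case $t\leq\tm_M(n)$, so $\fA_{n,t}$ satisfies $\phi$ but not $\psi_n$.
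\end{proof}

\begin{cor}\label{cor:classical}
Over the vocabulary $\sigma$, there is no effective syntax for the $\eso$-sentences that are bisimulation invariant, for those preserved under surjective homomorphisms, or for those preserved under homomorphisms.
\end{cor}

\subsection{Optimality of the Class of Structures}

The proof passes from an infinite structure to a finite one. The next proposition shows that this is needed.

\begin{prop}\label{prop:restricted}
Consider the three properties of Corollary~\ref{cor:classical}.
\begin{enumerate}
\item On infinite structures, each of them has an effective syntax.
\item On finite structures, bisimulation invariance has an effective syntax. If $\np=\conp$, then so do the other two.
\end{enumerate}
\end{prop}

\begin{proof}
In each case we compute from $\phi$ a sentence $\phi'$ that has the property and is equivalent to $\phi$ whenever $\phi$ has it.

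For (1), write $\fB\preceq\fA$ if there is a bisimulation, a surjective homomorphism or a homomorphism from $\fB$ to $\fA$, as the case may be. Let $\phi'$ say of $\fA$ that some model $\fB\preceq\fA$ of $\phi$ has an infinite subset of $A$ as its universe. This is expressible in $\eso$. Suppose that $\fA$ is infinite and that $\fB\preceq\fA$ is an infinite model of $\phi$ of any size. Form the two-sorted structure consisting of $\fA$, $\fB$, the witnesses for $\phi$ and the witness for $\preceq$. An elementary substructure of size $|A|$ that contains $A$ shows that $\fA\models\phi'$. So $\phi'$ holds exactly if some infinite $\fB\preceq\fA$ satisfies $\phi$. It remains to note that $\preceq$ is reflexive and transitive.

For (2) and bisimulations we follow Otto \cite{Ott99} and evaluate $\phi$ on the bisimulation quotient of the part reachable from $c$. This quotient is computable in polynomial time, and bisimilar structures have isomorphic quotients. For surjective homomorphisms we ask whether all surjective homomorphic images of $\fA$ satisfy $\phi$. For homomorphisms we ask whether every finite $\fB$ that receives a homomorphism from $\fA$ has a substructure satisfying $\phi$ (cf.\ \cite{BFKR21}); it suffices to consider $|B|\leq|A|$. The last two tests are in $\Pi^p_2$. If $\np=\conp$, one fixed $\np$-algorithm for a $\Pi^p_2$-complete problem turns them effectively into $\np$-tests. Fagin's Theorem now yields $\phi'$.
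\end{proof}

\section{Closure Rules}\label{sec:rules}

We now keep the structure fixed and vary a free relation.

\begin{defi}
A \emph{rule} of arity $k\geq0$ is a set $\rho\subseteq\{0,1\}^{k+1}$. For subsets $X_1,\dots,X_k,Y$ of a non-empty set $U$, the rule \emph{derives} $Y$ from $X_1,\dots,X_k$ if
\[(X_1(u),\dots,X_k(u),Y(u))\in\rho\quad\text{for all }u\in U.\]
Let $\cR$ be a finite set of rules. A family of subsets of $U$ is \emph{$\cR$-closed} if it contains every set that a rule of $\cR$ derives from its members. The least $\cR$-closed family containing $\cG$ is denoted by $\cl(\cG)$. A formula $\phi(X)$ is $\cR$-closed if $\phi^\fA$ is $\cR$-closed for every $\fA$.
\end{defi}

\begin{defi}
The set $\cR$ is \emph{bounded} if there is a number $b$ with the following property. For every $U$, every family $\cG$ of subsets of $U$ and every $Y\in\cl(\cG)$, there is $\cG'\subseteq\cG$ with $|\cG'|\leq b$ and $Y\in\cl(\cG')$.
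\end{defi}

\begin{exa}\label{ex:rules}
The nullary rule $y=0$ expresses the empty team property. The rules $y\leq x$, $y\geq x$ and $y=1-x$ express closure under subsets, supersets and complements, and each is bounded with $b=1$. The rule $x_1\leq y\leq x_2$ expresses convexity and is bounded with $b=2$.

The rule $y=x_1\lor x_2$ expresses closure under binary unions. It is unbounded, and remains so if we add $y=0$, or both $y=0$ and $y\leq x$. Indeed, a finite set $U$ lies in the closure of its singletons, while every set in the closure of a subfamily is contained in the union of that subfamily.
\end{exa}

\noindent
Rules act pointwise, which has the following consequence. For every map $\pi\colon U'\to U$,
\begin{equation}\label{eq:pullback}
Y\in\cl(\{X_1,\dots,X_m\})\implies\pi^{-1}(Y)\in\cl(\{\pi^{-1}(X_1),\dots,\pi^{-1}(X_m)\}).
\end{equation}
The \emph{pattern} of $(X_1,\dots,X_m,Y)$ is the set $\Pi\ceq\{(X_1(u),\dots,X_m(u),Y(u)):u\in U\}$. We regard $\Pi$ as a finite set with $m+1$ distinguished subsets, given by the coordinates. Applying \eqref{eq:pullback} to the natural surjection $U\to\Pi$ and to a right inverse of it shows that the pattern alone determines whether $Y\in\cl(\{X_1,\dots,X_m\})$.

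\begin{lem}\label{lem:patterns}
Let $\cR$ be a finite set of rules.
\begin{enumerate}
\item For every $m\geq0$ and every arity of the relations, there is a first-order formula $\chi_m(X_1,\dots,X_m,Y)$ that expresses $Y\in\cl(\{X_1,\dots,X_m\})$.
\item If $\cR$ is unbounded, then from $b$ one can compute a finite set $U$, a family $\cG$ of subsets of $U$ and a set $T\in\cl(\cG)$ that is not in the closure of any $b$ or fewer members of $\cG$.
\end{enumerate}
\end{lem}

\begin{proof}
There are finitely many patterns for each $m$, and each is first-order definable. This gives (1). For (2), take any counterexample to the bound $b$. Derivations are finite, so we may assume that its family is finite. Passing to the pattern gives a counterexample on a finite set. Closures on finite sets are computable, so a counterexample is found by exhaustive search.
\end{proof}

A rule may derive many sets from the same premises. To keep track of all of them at once we use boxes.

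\begin{defi}
A \emph{box} on $U$ is a map $\beta$ from $U$ to the subsets of $\{0,1\}$. A set $X$ is a \emph{member} of $\beta$ if $X(u)\in\beta(u)$ for all $u$. For a rule $\rho$ of arity $k$, the box $\rho[\beta_1,\dots,\beta_k]$ is given by
\[u\mapsto\{y:(x_1,\dots,x_k,y)\in\rho\text{ for some }x_1\in\beta_1(u),\dots,x_k\in\beta_k(u)\}.\]
\end{defi}

\begin{lem}\label{lem:box}
The members of $\rho[\beta_1,\dots,\beta_k]$ are exactly the sets that $\rho$ derives from some members $X_1,\dots,X_k$ of $\beta_1,\dots,\beta_k$, respectively.
\end{lem}

\begin{proof}
A set derived in this way is a member by definition. Conversely, let $Y$ be a member. For each $u$ choose values $X_j(u)\in\beta_j(u)$ with $(X_1(u),\dots,X_k(u),Y(u))\in\rho$.
\end{proof}

\section{Characterising the Closure Rules with an Effective Syntax}\label{sec:dichotomy}

We begin with the easy half of the characterisation.

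\begin{prop}\label{prop:bounded}
If $\cR$ is bounded, then the $\cR$-closed $\eso$-formulae have an effective syntax, for every vocabulary and every arity of the free relation.
\end{prop}

\begin{proof}
Let $b$ be a bound. The formula
\[\phi^\cR(Y)\ceq\bigvee_{m=0}^{b}\exists X_1\cdots\exists X_m\Big(\bigwedge_{i=1}^m\phi(X_i)\land\chi_m(X_1,\dots,X_m,Y)\Big)\]
defines $\cl(\phi^\fA)$ in every $\fA$. So it is $\cR$-closed, and it is equivalent to $\phi$ if $\phi$ is $\cR$-closed.
\end{proof}

For the converse we use the vocabulary $\tau$ with unary symbols $I,L,T$ and binary symbols $<,N_0,N_1,C,V$. The free relation $X$ is unary.

\begin{thm}\label{thm:dichotomy}
For a finite set $\cR$ of rules the following are equivalent.
\begin{enumerate}
\item $\cR$ is bounded.
\item The $\cR$-closed $\eso$-formulae have an effective syntax for every vocabulary and arity.
\item The $\cR$-closed $\eso$-formulae $\phi(X)$ over $\tau$ have an effective syntax.
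\end{enumerate}
More precisely, let $\cR$ be unbounded and let $S$ be an r.e.\ set of $\cR$-closed $\eso$-formulae over $\tau$. Then some $\cR$-closed $\eso$-formula differs from each member of $S$ on a countably infinite structure.
\end{thm}

\noindent
The idea is as follows. We construct structures $\fA_n$ in which a set $T$ can be derived from certain generators, but only from very many of them. An $\cR$-closed formula that rejects $T$ must reject a generator, and we can find one. Our formula rejects $T$ and accepts that generator. By compactness it has no control over which generators it accepts in the limits of the $\fA_n$. There we let it accept everything that stays infinitely many derivation steps away from $T$, and these sets form a closed family.

\begin{proof}
By Proposition~\ref{prop:bounded} it suffices to prove the last statement.

\medskip\noindent\emph{The axiom $\theta$.}
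In a $\tau$-structure every element $z$ names a box $\beta_z$ on the universe, given by $\beta_z(x)\ceq\{e\in\{0,1\}:N_ezx\}$. For $i\in I$ and $l\in L$ put $C_i\ceq\{z:Ciz\}$ and $V_l\ceq\{z:Vlz\}$. We think of $I$ as a set of generators and of $L$ as a set of levels. Since $\cR$ is finite, the conjunction of the following statements is a first-order sentence $\theta$.
\begin{enumerate}
\item[(a)] The relation $<$ is a linear order without a greatest element, $L\neq\emptyset$, and $\neg\chi_0(T)$.
\item[(b)] For $i\in I$, $\rho\in\cR$ and $z_1,\dots,z_k\in C_i$ there is $z\in C_i$ with $\beta_z=\rho[\beta_{z_1},\dots,\beta_{z_k}]$.
\item[(c)] For $l<l'$ in $L$ we have $V_l\subseteq V_{l'}$, and for $\rho\in\cR$ and $z_1,\dots,z_k\in V_l$ there is $z\in V_{l'}$ with $\beta_z=\rho[\beta_{z_1},\dots,\beta_{z_k}]$.
\item[(d)] We have $C_i\subseteq V_l$ for all $i\in I$ and $l\in L$.
\item[(e)] Distinct elements of $\bigcup_{l\in L}V_l$ name distinct boxes, and $T$ is a member of none of them.
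\end{enumerate}

\medskip\noindent\emph{The structures $\fA_n$.}
Let $d\geq2$ bound the arities of the rules. Apply Lemma~\ref{lem:patterns} with $b=d^n$ to compute $U_n$, $\cG_n$ and $T_n$. For $G\in\cG_n$ let $\cC(G)$ be the least set of boxes on $U_n$ that contains the box $u\mapsto\{G(u)\}$ and is closed under the operations $\rho[\,\cdot\,]$ for $\rho\in\cR$. Put
\[\cV_0\ceq\bigcup_{G\in\cG_n}\cC(G),\qquad\cV_{l+1}\ceq\cV_l\cup\{\rho[\beta_1,\dots,\beta_k]:\rho\in\cR,\ \beta_1,\dots,\beta_k\in\cV_l\}.\]
By Lemma~\ref{lem:box} and induction on $l$, every member of a box in $\cV_l$ lies in the closure of at most $d^l$ sets from $\cG_n$. Hence $T_n$ is a member of no box in $\cV_n$.

The universe $A_n$ of $\fA_n$ is the disjoint union of $U_n$, $I\ceq\cG_n$, $L\ceq\{0,\dots,n\}$, $\cV_n$ and $\mathbb{Q}$. The order $<$ lists the finite part first, with $L$ in its natural order, and then $\mathbb{Q}$. Let $\pi\colon A_n\to U_n$ be the identity on $U_n$ and constant elsewhere, and write $G^*\ceq\pi^{-1}(G)$. We put $T\ceq T_n^*$, $C_G\ceq\cC(G)$ and $V_l\ceq\cV_l$. An element $\beta\in\cV_n$ names the box $\beta\circ\pi$. The relations $N_0,N_1,C,V$ contain no further pairs.

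Composition with $\pi$ commutes with the operations on boxes. As $\pi$ is surjective, it also keeps distinct boxes distinct and preserves non-membership. Moreover $T$ has the same pattern as $T_n\notin\cl(\emptyset)$. Therefore $\fA_n\models\theta$. By \eqref{eq:pullback} we have
\begin{equation}\label{eq:T}
T\in\cl(\{G^*:G\in\cG_n\}).
\end{equation}

\begin{clm}\label{clm:re}
The set of triples $(\psi,n,G)$ with $\psi\in\eso$, $G\in\cG_n$ and $\fA_n\nvDash\psi(G^*)$ is r.e.
\end{clm}

\begin{proof}
No relation of $(\fA_n,G^*)$ other than $<$ distinguishes between elements of $\mathbb{Q}$. So we can compute a first-order sentence $\delta(X)$ that describes the finite part, says that the rest is a dense order without endpoints, and specifies the remaining relations on it. By Cantor's Theorem, $(\fA_n,G^*)$ is the only countable model of $\delta$ up to isomorphism. By the L\"owenheim--Skolem Theorem, $\fA_n\nvDash\psi(G^*)$ holds if and only if $\psi\land\delta$ is unsatisfiable.
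\end{proof}

\medskip\noindent\emph{The choice of generators.}
The formula $\chi_0$ defines $\cl(\emptyset)$ and is thus $\cR$-closed. Let $S'$ be the set of all $\psi\in S\cup\{\chi_0\}$ for which $\theta\land\psi(T)$ is unsatisfiable. It is r.e., and it contains $\chi_0$ by (a). Fix a computable enumeration $\psi_0,\psi_1,\dots$ of $S'$.

The formula $\psi_n$ is $\cR$-closed and rejects $T$ in $\fA_n$. By \eqref{eq:T} it rejects $G^*$ for some $G\in\cG_n$, and by Claim~\ref{clm:re} we can find such a $G$. So there is a total computable function $j$ such that the $j(n)$-th element $G_n$ of $I$ in $\fA_n$ satisfies
\begin{equation}\label{eq:reject}
\fA_n\nvDash\psi_n(G_n^*).
\end{equation}

\medskip\noindent\emph{The diagonal formula.}
Treat $z$ as a new constant. Let $\Gamma(z,X)$ consist of $\theta$, the statement that $X$ is a member of $\beta_z$, and the following first-order sentences for all $n,m\geq0$.
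\begin{itemize}
\item[$\alpha_n$:] If $|L|=n+1$, then $I$ has a $j(n)$-th element $i$, and $z\in C_i$.
\item[$\gamma_m$:] If $|L|>m$, then $z\in V_l$ for some $l\in L$ that has at least $m$ elements of $L$ above it.
\end{itemize}
The set $\Gamma$ is r.e.\ and has only infinite models by (a). Theorem~\ref{thm:cv} provides an equivalent formula $\xi(z,X)\in\eso$. We define
\[\phi(X)\ceq\chi_0(X)\lor\exists z\,\xi(z,X).\]

\begin{clm}\label{clm:closed}
The formula $\phi$ is $\cR$-closed.
\end{clm}

\begin{proof}
Fix a $\tau$-structure $\fA$, and let $\cF$ be the family defined in it by $\exists z\,\xi(z,X)$. Then $\phi^\fA=\cl(\emptyset)\cup\cF$. Every $\cR$-closed family contains $\cl(\emptyset)$, so it suffices to show that $\cF$ is empty or $\cR$-closed. Assume $\cF\neq\emptyset$. Then $\fA\models\theta$.

First let $|L|=n+1$ be finite. By $\alpha_n$, the set $I$ has a $j(n)$-th element $i$. Every $z\in C_i$ satisfies all $\gamma_m$, since by (d) we may take the least element of $L$ for $l$. Hence $\cF$ consists exactly of the members of the boxes named in $C_i$. This family is $\cR$-closed by (b) and Lemma~\ref{lem:box}.

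Now let $L$ be infinite, so that all $\alpha_n$ hold trivially. Suppose that $\rho\in\cR$ derives $Y$ from $X_1,\dots,X_k\in\cF$, and let $z_1,\dots,z_k$ be witnesses for these sets. By Lemma~\ref{lem:box}, $Y$ is a member of $\beta\ceq\rho[\beta_{z_1},\dots,\beta_{z_k}]$. Fix $m$. There is $l\in L$ with $z_1,\dots,z_k\in V_l$ and with at least $m+1$ elements of $L$ above it. For $k\geq1$ take the largest of the levels that $\gamma_{m+1}$ provides for $z_1,\dots,z_k$, and for $k=0$ use that $L$ is infinite. Choose $l'>l$ in $L$ with at least $m$ elements of $L$ above it. By (c), some $z\in V_{l'}$ names $\beta$. By (e), this element $z$ is the same for all $m$. So it satisfies every $\gamma_m$ and witnesses $Y\in\cF$.
\end{proof}

By $\gamma_0$, (a) and (e), the sentence $\theta\land\phi(T)$ is unsatisfiable. If $\psi\in S\setminus S'$, then $\theta\land\psi(T)$ has a countably infinite model, on which $\phi$ and $\psi$ differ. Every other member of $S$ is some $\psi_n$. In $\fA_n$ the element $u\mapsto\{G_n(u)\}$ of $\cC(G_n)$ witnesses $\phi(G_n^*)$. By \eqref{eq:reject}, $\phi$ differs from $\psi_n$ on $\fA_n$.
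\end{proof}

\subsection{Boolean Operations}

The graph of a Boolean function is a rule. For such rules the criterion becomes explicit.

\begin{cor}\label{cor:boolean}
Let $\cR$ be a finite set of Boolean functions. The $\cR$-closed $\eso$-formulae over $\tau$ have an effective syntax if and only if every function in $\cR$ depends on at most one of its arguments.
\end{cor}

\begin{proof}
If the condition holds, then $\cR$ is bounded with $b=1$. Otherwise let $f\in\cR$ depend on at least two arguments. Put $f_1\ceq f$, and obtain $f_{m+1}$ from $f_m$ by replacing one essential variable with $f$ applied to fresh variables. Since $f$ takes both values, $f_m$ depends on at least $m+1$ of its $N$ variables. On $U=\{0,1\}^N$ the set $f_m^{-1}(1)$ lies in the closure of the sets $\{u:u_i=1\}$. Membership in any set derived from $m$ of them depends on only $m$ coordinates. Hence $\cR$ is unbounded, and Theorem~\ref{thm:dichotomy} applies.
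\end{proof}

In particular there is no effective syntax for closure under binary unions, binary intersections, symmetric differences or majority. The obstacle disappears on finite structures.

\begin{thm}\label{thm:finite}
For every finite set $\cR$ of Boolean functions, every vocabulary and every arity, the $\cR$-closed $\eso$-formulae have an effective syntax on finite structures.
\end{thm}

\begin{proof}
We show that $Y\in\cl(\cG)$, for subsets of a finite set $U$, always has a certificate that lists polynomially many members of $\cG$ and can be checked in time polynomial in $|U|$. For $\cG=\phi^\fA$ we can guess such a certificate together with witnesses for $\phi$. Fagin's Theorem then computes from $\phi$ a formula that defines $\cl(\phi^\fA)$ on finite structures, and these formulae form the syntax.

Nullary functions just add $\emptyset$ or $U$ to $\cG$, so we assume there are none. Let $\cC$ be the clone generated by $\cR$. Say that $Y$ is \emph{$k$-approximable} if, on every non-empty set of at most $k$ points, it agrees with some member of $\cl(\cG)$. For fixed $k$ this has certificates of the required kind, since one member of $\cG$ for each of the at most $2^k$ traces on such a set suffices. By Post's classification of the Boolean clones \cite{Pos41}, one of the following four cases holds, possibly after exchanging $0$ and $1$.

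\emph{Case 1: $\cC$ contains a near-unanimity function of some arity $k+1\geq3$.} By the Baker--Pixley Theorem \cite{BP75}, $Y\in\cl(\cG)$ if and only if $Y$ is $k$-approximable.

\emph{Case 2: every function in $\cC$ is constant or a disjunction of variables.} Then $Y\in\cl(\cG)$ if and only if $Y$ is in the closure of a single member of $\cG$, or ${\lor}\in\cC$ and $Y$ is the union of between $1$ and $|U|$ members.

\emph{Case 3: every function in $\cC$ is affine.} Then $Y\in\cl(\cG)$ if and only if $\cG\neq\emptyset$ and $Y=G_1\oplus\dots\oplus G_m\oplus e$ with $G_i\in\cG$, where $x_1\oplus\dots\oplus x_m\oplus e$ belongs to $\cC$ up to dummy variables. Identifying two variables lowers $m$ by two within $\cC$. So, for fixed $e$ and fixed parity, the admissible $m$ form an initial segment and are easy to recognise. If $m>|U|+1$, the vectors $(G_i,1)$ are linearly dependent over $\mathbb{F}_2$. Then a positive even number of the $G_i$ sum to zero and can be dropped. Hence $m\leq|U|+1$ suffices.

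\emph{Case 4: $\cC$ contains $x\lor(y\land z)$, and every $f\in\cC$ satisfies $f\geq x_i$ for some $i$.} We claim that $Y\in\cl(\cG)$ if and only if $Y$ is $2$-approximable and contains some $G\in\cG$. Necessity is clear. For sufficiency let $u\in Y$. Choose $W\in\cl(\cG)$ with $u\in W$, and for every $v\notin Y$ choose $W_v\in\cl(\cG)$ with $u\in W_v$ and $v\notin W_v$. Repeated use of $x\lor(y\land z)$ shows that $G\cup(W\cap\bigcap_vW_v)$ is in $\cl(\cG)$. This set contains $u$ and is contained in $Y$. Since ${\lor}\in\cC$, the union $Y$ of $G$ and all these sets is in $\cl(\cG)$.
\end{proof}

\section{Binary Unions in Logics with Team Semantics}\label{sec:teams}

Call a formula with team semantics \emph{idempotent} if $\phi\lor\phi\equiv\phi$. By the semantics of disjunction, this says that it is closed under binary unions. Every union closed formula is idempotent, but the converse fails. For example, the subsets of a linear order that have an upper bound are closed under binary unions, and in general not under arbitrary ones.

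Let $\cD$ be a family of idempotent atoms with the empty team property, given by an r.e.\ set of $\eso$-definitions. The induction that proves union closure of inclusion logic \cite{Gal12} shows that all formulae of $\fo(\cD)$ are idempotent and have the empty team property. They also translate computably into $\eso$. So the question of Galliani and Hella makes sense for idempotence as well.

\begin{cor}\label{cor:teams}
Consider formulae $\phi(x)$ over $\tau$ with one free variable.
\begin{enumerate}
\item For every family $\cD$ as above, some idempotent formula of $\inex$ is not equivalent to any formula of $\fo(\cD)$.
\item No r.e.\ set of idempotent formulae of $\inex$ contains an equivalent of every idempotent formula of $\inex$. The same holds for dependence logic.
\end{enumerate}
In each case the failure occurs on countably infinite structures.
\end{cor}

\begin{proof}
Let $\cR$ consist of the rules $y=0$ and $y=x_1\lor x_2$. In the case of dependence logic add $y\leq x$. By Example~\ref{ex:rules}, $\cR$ is unbounded. The translations into $\eso$ of the formulae of $\fo(\cD)$, or of the given r.e.\ set, form an r.e.\ set $S$ of $\cR$-closed formulae. Theorem~\ref{thm:dichotomy} provides an $\cR$-closed formula $\phi(X)$ that differs from each of them on a countably infinite structure. By \cite{Gal12}, or by \cite{KV09} in the downwards closed case, $\phi$ agrees on non-empty teams with a formula $\psi(x)$ of the logic in question. Both hold of the empty team. Hence $\psi$ is idempotent and has no equivalent in the given set.
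\end{proof}

\section{Concluding Remarks}

The known normal forms for the downwards closed and the union closed fragment of $\eso$ are obtained by writing down the closure of a given formula. For finite sets of pointwise rules we have seen that no other method can do better. Either boundedly many premises suffice and the closure can be written down, or there is no effective syntax of any kind. For homomorphisms, surjective homomorphisms and bisimulations the second alternative holds.

All negative results come from compactness. It attaches a total computable function to every formula with the closure property, and $\eso$ is strong enough to diagonalise against any enumerable family of such functions. This argument is not available on finite structures. There the homomorphism closed fragment remains open, and by Proposition~\ref{prop:restricted} it is tied to complexity theory. Our method also says nothing about preservation under substructures, because containing a given finite substructure is a first-order property. Finally, Corollary~\ref{cor:boolean} decides boundedness for Boolean functions, but we do not know whether boundedness is decidable for arbitrary finite sets of rules.

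\end{document}
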